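\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{On doubling ratios and entropy duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf 1. Introduction.}
Two numbers measure the size of a subset $A$ of a real vector space
against a symmetric convex set $V$. The {\em covering number} $N(A,V)$
counts the translates of $V$ in a smallest cover of $A$. The {\em packing
number} $M(A,V)$ is the supremum of the sizes of finite sets $Y\subset A$
for which the translates $y+V$, $y\in Y$, are disjoint, that is,
$y-y'\notin 2V$ for distinct $y,y'\in Y$. Either number may be infinite.
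A maximal such $Y$ satisfies $A\subset Y+2V$, and no translate of $V$
contains two points of $Y$, so
\begin{equation}\label{NM}
N(A,2V)\le M(A,V)\le N(A,V).
\end{equation}

In 1972 Pietsch \cite{Pie} asked whether an operator and its adjoint always
have comparable entropy numbers. To put this geometrically, call a compact
convex subset of $\R^n$ a {\em body} if it is symmetric about the origin
and has nonempty interior. Write $h_A(y)=\sup_{x\in A}\ip xy$ for the
support function of $A$ and $A^\circ=\{y:h_A(y)\le1\}$ for its polar.

\begin{cnj}\label{DC}
There are absolute constants $a,b\ge1$ such that all bodies
$K,B\subset\R^n$, in every dimension, satisfy
\[
\log N(K,B)\le b\log N(B^\circ,K^\circ/a).
\]
\end{cnj}

Artstein, Milman and Szarek \cite{AMS} proved this when one of the bodies
is an ellipsoid. With Tomczak-Jaegermann they extended it to the case where
one of the bodies is the unit ball of a $K$-convex space, with constants
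depending on its $K$-convexity constant \cite[Theorem~5]{AMST}. That paper
outlines the argument, and a derivation from earlier published results was
given by E.~Milman \cite[Section~2]{Mi}. Some hypothesis is needed: a recent
preprint \cite{O} gives counterexamples to Conjecture~\ref{DC} in which
$B$ is a cube.

Both earlier routes to the $K$-convex theorem begin with sets of bounded
diameter. These are treated by convex separation in \cite{AMST}, and by a
theorem of Bourgain, Pajor, Szarek and Tomczak-Jaegermann \cite{BPST} in
\cite{Mi}. In either case one needs Maurey's lemma, and with it the theorem
that $K$-convex spaces have nontrivial type. The bound on the diameter is
then removed by the iteration scheme of \cite{AMS}. It expands a covering
number into a product over all scales, dualizes the factors, sorts them into
subproducts with well separated scales, and collapses each subproduct by
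repeated use of two supermultiplicativity inequalities.

This note gives a short proof of the full theorem
(Theorem~\ref{main} below), starting from the definition of $K$-convexity.
The idea is to dualize the {\em doubling ratio} $N(K,B)/N(K,2B)$ rather than
the covering number. We show that
\begin{equation}\label{ratio}
\frac{N(K,B)}{N(K,2B)}\le
\left(\frac{N(B^\circ,K^\circ/64)}{N(B^\circ,8K^\circ)}\right)^{m},
\end{equation}
where $m$ depends only on the $K$-convexity constant of one of the two
bodies. This is an inequality at a single scale, with no restriction on the
diameter, and both of its sides telescope over the dyadic dilates of $B$.
A three-line covering lemma then does the work of the sorting and collapsing
procedure. Neither convex separation nor the theory of type is used.

Several ingredients are borrowed, although all are proved here.
Lemma~\ref{sampling} combines Maurey's empirical method \cite{Pi} with the
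standard computation showing that $\ell_1$ is not $K$-convex.
Proposition~\ref{nested} is in substance from \cite{BPST}.
Lemma~\ref{ruzsa} is a form of Ruzsa's covering argument \cite{R}, and it
takes the place of both inequalities of \cite[Lemma~10]{AMS}. The auxiliary
bodies in Section~4 are, up to constants, those in the proof of
\cite[Proposition~12]{AMS}, which is the closest earlier argument. The
contribution of this note is the inequality (\ref{ratio}) and the shortened
proof that results from it.

Sections 2 and 3 treat nested bodies, Section~4 proves (\ref{ratio}), and
Section~5 deduces the theorem. Logarithms are to base~2. Besides
monotonicity and the identity $N(tA,tV)=N(A,V)$, we use the evident rules
\begin{equation}\label{rules}
N(A,V)\le N(A,U)\,N(U,V),\qquad N(U+W,V+W)\le N(U,V).
\end{equation}

\bigskip\noindent{\bf 2. Sampling in $K$-convex spaces.}
Let $X$ be a normed space and $\Omega=\{-1,1\}^d$, with the uniform
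probability. The Rademacher projection of $F:\Omega\to X$ is
\[
RF(\sigma)=2^{-d}\sum_{\omega\in\Omega}\ip\sigma\omega F(\omega),
\qquad\sigma\in\Omega.
\]
The {\em $K$-convexity constant} $K(X)$ is the supremum over $d$ of the
norm of $R$ on $L_2(\Omega;X)$; see \cite{MP}.\footnote{If the constant is
defined with a Gaussian vector $g$ instead, the present one is at most
$\pi/2$ times larger: project $F(\operatorname{sign}g)$ and condition on the
signs. So either definition may be used in Theorem~\ref{main}, after
adjusting $b$.}
It does not increase on passing to a subspace. For a body $Z$, let
$\kappa(Z)$ be the $K$-convexity constant of the space with unit ball $Z$.
Then $\kappa(tZ)=\kappa(Z)$ for $t>0$, and $\kappa(Z^\circ)=\kappa(Z)$
because the kernel of $R$ is symmetric. From now on we fix $\kappa\ge1$
and put
\[
d=\lceil768\kappa^2\rceil,\qquad m=2^d=|\Omega|.
\]

\begin{lem}\label{sampling}
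If $Z$ is a body with $\kappa(Z)\le\kappa$ and $S\subset Z$ is finite and
nonempty, then $N(\conv S,Z/8)\le|S|^m$.
\end{lem}

\noindent{\em Proof.}
Let $\|\cdot\|$ be the norm with unit ball $Z$. It suffices to show that
every $x\in\conv S$ is within $1/8$ of an average of $m$ points of $S$,
repetitions allowed. Let $\xi_\omega,\xi'_\omega$ ($\omega\in\Omega$) be
independent copies of an $S$-valued random vector with mean $x$. The vectors
$F(\omega)=\xi_\omega-\xi'_\omega$ are independent and symmetric, with norm
at most~$2$.

The number $c=m^{-1}\sum_\sigma|\ip\sigma\omega|$ does not depend on
$\omega$. The second moment of $\sigma\mapsto\ip\sigma\omega$ is $d$ and its
fourth moment is at most $3d^2$, so H\"older's inequality gives
$c\ge\sqrt{d/3}\ge16\kappa$. Now
\begin{align*}
c\,\E\Big\|\frac1m\sum_\omega\xi_\omega-x\Big\|
&\le \E\Big\|\frac1m\sum_\omega c\,F(\omega)\Big\|
\le\frac1m\sum_\sigma\E\Big\|\frac1m\sum_\omega
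   |\ip\sigma\omega|\,F(\omega)\Big\|\\
&=\E\,\frac1m\sum_\sigma\|RF(\sigma)\|\le2\kappa .
\end{align*}
The four steps use Jensen's inequality, the triangle inequality, the
independence and symmetry of the $F(\omega)$, and the definition of
$\kappa(Z)$. Hence some realization of $m^{-1}\sum_\omega\xi_\omega$ is
within $2\kappa/c\le1/8$ of $x$. \qed

\bigskip\noindent{\bf 3. Duality for nested bodies.}
A cover on the dual side supplies a set $S$ to which Lemma~\ref{sampling}
can be applied.

\begin{prop}\label{nested}
If the bodies $P,Z,C$ satisfy $P\subset Z\subset4C$ and
$\kappa(Z)\le\kappa$, then
\[
N(P,C)\le N(4C^\circ,P^\circ)^m.
\]
\end{prop}

\noindent{\em Proof.}
Cover $4C^\circ$ by the sets $y_i+P^\circ$, $1\le i\le N(4C^\circ,P^\circ)$.
Choose $x_i\in P$ with $\ip{x_i}{y_i}=h_P(y_i)$, and let $S$ be the set of
the $x_i$. If $h_C(y)=4$, then $y-y_i\in P^\circ$ for some $i$, and so
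\[
h_P(y)\le\ip{x_i}{y_i}+1\le\ip{x_i}{y}+2\le h_{\conv S}(y)+h_{C/2}(y).
\]
By homogeneity $h_P\le h_{\conv S}+h_{C/2}$ everywhere, which means that
$P\subset\conv S+C/2$. Since $Z/8\subset C/2$, (\ref{rules}) and
Lemma~\ref{sampling} give $N(P,C)\le N(\conv S,C/2)\le|S|^m$. \qed

\bigskip\noindent{\bf 4. Duality for $N(K,B)/N(K,2B)$.}
The first rule in (\ref{rules}) bounds a ratio of covering numbers from
above. The next lemma bounds such a ratio from below.

\begin{lem}\label{ruzsa}
If $A,U,V,D$ are bodies and $U,V\subset D$, then
\[
N(A,4D)\,N(U,V)\le N(A+U,V).
\]
\end{lem}

\noindent{\em Proof.}
By (\ref{NM}) there are $N(A,4D)$ points $y\in A$ whose mutual differences
lie outside $4D$. As $2U+2V\subset4D$, no translate of $V$ meets two of the
sets $y+U\subset A+U$. Each of these sets needs $N(U,V)$ translates to cover
it. \qed

\begin{thm}\label{doubling}
Inequality {\rm(\ref{ratio})} holds for all bodies $K,B\subset\R^n$ with
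$\kappa(B)\le\kappa$ or $\kappa(K)\le\kappa$.
\end{thm}

\noindent{\em Proof.}
In each of the two cases we choose bodies $P\subset Z\subset4C$ with
$\kappa(Z)\le\kappa$ and
\begin{equation}\label{two}
\frac{N(K,B)}{N(K,2B)}\le N(P,C),\qquad
N(4C^\circ,P^\circ)\le\frac{N(B^\circ,K^\circ/64)}{N(B^\circ,8K^\circ)}.
\end{equation}
Proposition~\ref{nested} joins these two inequalities into (\ref{ratio}).

\smallskip
(i) {\em If $\kappa(B)\le\kappa$, take $P=2K\cap4B$, $Z=4B$ and $C=B$.}
Two points of $K$ in the same translate of $2B$ differ by an element of $P$.
Thus $N(K,P)\le N(K,2B)$, and
\[
N(K,B)\le N(K,2B)\,N(P,C).
\]
The body $D=P^\circ/4$ contains $U=B^\circ/16$ and $V=K^\circ/8$.
Lemma~\ref{ruzsa} with $A=4B^\circ$, for which $A+U\subset8B^\circ$, gives
\[
N(4C^\circ,P^\circ)\,N(B^\circ,2K^\circ)\le N(B^\circ,K^\circ/64).
\]
Since $N(B^\circ,2K^\circ)\ge N(B^\circ,8K^\circ)$, this proves (\ref{two}).

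\smallskip
(ii) {\em If $\kappa(K)\le\kappa$, take $P=Z=K$ and $C=K/4+B/2$.}
By (\ref{rules}), $N(C,B)\le N(K/4,B/2)=N(K,2B)$, and so
\[
N(K,B)\le N(P,C)\,N(K,2B).
\]
The body $D=16K^\circ$ contains $U=4C^\circ$ and $V=K^\circ$. Moreover
$U\subset8B^\circ$. Lemma~\ref{ruzsa} with $A=8B^\circ$, for which
$A+U\subset16B^\circ$, gives
\[
N(B^\circ,8K^\circ)\,N(4C^\circ,P^\circ)\le N(B^\circ,K^\circ/16).
\]
Since $N(B^\circ,K^\circ/16)\le N(B^\circ,K^\circ/64)$, this proves
(\ref{two}). \qed

\bigskip\noindent{\bf 5. Entropy duality for $K$-convex norms.}
Let $K,B$ be as in Theorem~\ref{doubling}. For $j\in\mathbb Z$ put
$f_j=\log N(K,2^jB)$ and $g_j=\log N(B^\circ,2^jK^\circ)$. Both sequences are
nonincreasing and vanish for large $j$. For the pair $K,2^jB$,
inequality (\ref{ratio}) reads
\begin{equation}\label{step}
f_j-f_{j+1}\le m\,(g_{j-6}-g_{j+3}).
\end{equation}
Summing over $j\ge0$ gives $f_0\le m(g_{-6}+\dots+g_2)\le9m\,g_{-6}$.
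Together with (\ref{NM}), this says that
\begin{equation}\label{bodies}
\begin{split}
\log M(K,B)\le\log N(K,B)&\le9m\log N(B^\circ,K^\circ/64)\\
&\le9m\log M(B^\circ,K^\circ/128).
\end{split}
\end{equation}
We can now prove \cite[Theorem~5]{AMST}, with explicit
constants.\footnote{If one asks only that the translates have disjoint
interiors, the packing number lies between $M(A,V)$ and $M(A,V/2)$, and the
theorem holds with $a=256$.}

\begin{thm}\label{main}
Let $B$ be the unit ball of a normed space $X$ with $K(X)\le\kappa$, and set
$a=128$ and $b=9\cdot2^{\lceil768\kappa^2\rceil}$. If $T\subset X$ is
symmetric and convex and $\epsilon>0$, then, with polars taken in $X^*$,
\[
b^{-1}\log M(B^\circ,a\epsilon T^\circ)\le\log M(T,\epsilon B)
\le b\log M(B^\circ,a^{-1}\epsilon T^\circ).
\]
\end{thm}

\noindent{\em Proof.}
Suppose first that $X$ is finite-dimensional and $T$ is a body. The right
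inequality is (\ref{bodies}) for the pair $T,\epsilon B$. The left one is
(\ref{bodies}) for the pair $B^\circ,a\epsilon T^\circ$, which is admissible
because $\kappa(B^\circ)\le\kappa$.

In general we may assume $T\not\subset\{0\}$. Let $T_0$ range over the sets
$\conv(\Phi\cup-\Phi)$, where $\Phi\subset T\setminus\{0\}$ is finite and
nonempty. For every $t>0$,
\[
M(T,tB)=\sup_{T_0}M(T_0,tB),\qquad
M(B^\circ,tT^\circ)=\sup_{T_0}M(B^\circ,tT_0^\circ).
\]
The first identity is clear. The second holds because each of the finitely
many conditions $y-y'\notin2tT^\circ$ on a packing is witnessed by a single
point of $T$. Now $T_0$ is a body in its span $X_0$, and $K(X_0)\le\kappa$.
The numbers $M(T_0,tB)$ and $M(B^\circ,tT_0^\circ)$ do not change when $X$ is
replaced by $X_0$. For the latter, note that membership in $T_0^\circ$
depends only on the restriction to $X_0$, and that restriction maps $B^\circ$
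onto the unit ball of $X_0^*$ by the Hahn--Banach theorem. So both
inequalities hold for every $T_0$, and we take suprema. This includes the
cases where $T$ is unbounded or the packing numbers are infinite. \qed

\bigskip\noindent{\bf 6. Final remarks.}
The value of $m$ entered only through Lemma~\ref{sampling}, so any $m$ for
which that lemma holds may be used instead. When $Z$ is an ellipsoid, an
average of $m$ independent samples has mean square error at most $1/m$, and
$m=64$ suffices. Sections 3--5 therefore also prove the main theorem of
\cite{AMS}, with $a=64$ and $b=576$ in Conjecture~\ref{DC}. The longer
argument of \cite{AMS} gives more in that case, since it allows any $b>2$.

Inequality (\ref{ratio}) also localizes the duality to a range of scales.
Summing (\ref{step}) only over $0\le j<J$ gives, under the hypothesis of
Theorem~\ref{doubling},
\[
\log\frac{N(K,B)}{N(K,2^JB)}\le
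9m\log\frac{N(B^\circ,K^\circ/64)}{N(B^\circ,2^{J+2}K^\circ)}.
\]

Finally, our $a$ is absolute, but our $b$ is exponential in $\kappa^2$. The
argument does not settle the conjecture in \cite{Mi} that both constants can
be taken proportional to $\kappa$.

{\small
\begin{thebibliography}{AMST}
\bibitem[AMS]{AMS} S. Artstein, V. Milman and S. J. Szarek,
{\em Duality of metric entropy}, Ann. of Math. 159 (2004), 1313--1328.

\bibitem[AMST]{AMST} S. Artstein, V. Milman, S. Szarek and
N. Tomczak-Jaegermann, {\em On convexified packing and entropy duality},
Geom. Funct. Anal. 14 (2004), 1134--1141.

\bibitem[BPST]{BPST} J. Bourgain, A. Pajor, S. J. Szarek and
N. Tomczak-Jaegermann, {\em On the duality problem for entropy numbers of
operators}, Geometric Aspects of Functional Analysis (1987--88), Lecture
Notes in Math. 1376, Springer, 1989, 50--63.

\bibitem[MP]{MP} B. Maurey and G. Pisier, {\em S\'eries de variables
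al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques
des espaces de Banach}, Studia Math. 58 (1976), 45--90.

\bibitem[Mi]{Mi} E. Milman, {\em A remark on two duality relations},
Integral Equations Operator Theory 57 (2007), 217--228; arXiv:math/0603461.

\bibitem[O]{O} OpenAI, {\em Counterexamples to the duality conjecture for
metric entropy}, preprint, September 2026, github.com/openai/math.

\bibitem[Pie]{Pie} A. Pietsch, {\em Theorie der Operatorenideale
(Zusammenfassung)}, Friedrich-Schiller-Universit\"at Jena, 1972.

\bibitem[Pi]{Pi} G. Pisier, {\em Remarques sur un r\'esultat non publi\'e de
B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V,
\'Ecole Polytechnique, Palaiseau.

\bibitem[R]{R} I. Z. Ruzsa, {\em An analog of Freiman's theorem in groups},
Ast\'erisque 258 (1999), 323--326.
\end{thebibliography}
}
\end{document}
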